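# Finitistic dimension and the homological permutation for higher Nakayama algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that the left and right finitistic dimensions and delooping levels of a Nakayama algebra all equal $\max_T\min\{\operatorname{pd}T,\operatorname{pd}IT\}$, where $T$ runs through the simple modules. He refined this symmetry to a permutation of the simple modules. We prove both statements, and compute the delooping level of each simple module, for a larger class of artin algebras. The class contains the connected Nakayama algebras, the stable Auslander algebras of bound quiver Nakayama algebras, and all higher Nakayama algebras of Jasso and Külshammer. We also give a closed formula for the finitistic dimension of every higher Nakayama algebra of infinite global dimension, and a sharp higher analogue of Gustafson's bound.

## 1. Introduction

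Let $A$ be an artin algebra. Modules are finitely generated left modules unless stated otherwise. We write $PM$, $IM$, $\Omega M$, $\Sigma M$ for the projective cover, injective envelope, syzygy and cosyzygy of $M$.

Let $\operatorname{finpro}A$ and $\operatorname{fininj}A$ be the suprema of the finite projective and injective dimensions of modules. Let $\operatorname{Finpro}A$ and $\operatorname{Fininj}A$ be the same suprema over all modules, finitely generated or not.

Gélinas's *delooping level* $\operatorname{del}M$ is the least $j$ such that $\Omega^jM$ is a direct summand of $P\oplus\Omega^{j+1}M'$ for some $M'$ and some projective $P$ [Ge]. The dual invariant is $\operatorname{des}M$. Their maxima over the simple modules are $\operatorname{del}A$ and $\operatorname{des}A$. For simple modules $T,S$ put
$$e(T)=\min\{\operatorname{pd}T,\operatorname{pd}IT\},\qquad e^*(S)=\min\{\operatorname{id}S,\operatorname{id}PS\}.$$

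### Known results

For a Nakayama algebra, Sen [S1] proved $\operatorname{finpro}A=\operatorname{fininj}A$. Ringel [R] proved that this number equals $\operatorname{del}A$, $\operatorname{des}A$ and $\max_Te(T)$; see also [S2]. He also constructed the *homological permutation* $h$ of the simple modules, with $e^*(hT)=e(T)$.

Klász, Kleinau and Marczinzik [KKM] answered a question of Ringel by proving $\operatorname{del}T=e(T)$. They identified $h$ with the Coxeter permutation for linear Nakayama algebras, and with the Auslander–Reiten permutation for Auslander–Gorenstein Nakayama algebras. Xu and Zhang [XZ] extended the equality of finitistic dimensions and delooping levels to cyclic Nakayama algebras with twisted local coefficients. That equality also holds for Gorenstein algebras ([Ge], [R, 2.6]).

Less is known about the higher Nakayama algebras of [JK]. Xing [X] determined their singularity categories. In dimension two they are stable Auslander algebras $\underline{\operatorname{Aus}}B$ of Nakayama algebras $B$. Giatagantzidis, Hartung, Jain, Marczinzik, Rubey and Schmitz [GHJ] proved Gorenstein symmetry for $\underline{\operatorname{Aus}}B$. When $\operatorname{gldim}B=\infty$, they computed the largest finite injective dimension of a *projective* $\underline{\operatorname{Aus}}B$-module. It is $3\beta$ or $3\beta+1$ according as $\beta=\operatorname{finpro}B$ is even or odd. This is a lower bound for $\operatorname{fininj}\underline{\operatorname{Aus}}B$.

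### New results

In Section 2 we define *$d$-box algebras* for every $d\ge1$. Their indecomposable projective and injective modules have the shape of boxes in $\mathbb Z^d$, governed by $d$ independent monotone functions. Every connected artin Nakayama algebra is a $1$-box algebra. The higher Nakayama algebras are the special case in which $d-1$ of the functions are the identity. For $d\geq2$, box algebras need not be monomial, representation-finite or Gorenstein.

**Theorem A.** *Let $A$ be a $d$-box algebra.*

1. *For all simple modules $T$ and $S$,*
$$\operatorname{del}T=\min_{T\subseteq L}\operatorname{pd}L=e(T)<\infty,\qquad \operatorname{des}S=\min_{N\twoheadrightarrow S}\operatorname{id}N=e^*(S)<\infty .$$
2. *The rule $hT=\operatorname{top}\Omega^{e(T)}IT$ defines a permutation of the simple modules, with inverse $S\mapsto\operatorname{soc}\Sigma^{e^*(S)}PS$. If $S=hT$ and $z=e(T)$, then $e^*(S)=z$, and*
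$$\begin{aligned}\Omega^zT&\cong PS,&\Sigma^zS&\cong IT&&\text{if }z\equiv-1 \pmod{d+1},\\ \Omega^zIT&\cong PS,&\Sigma^zPS&\cong IT&&\text{otherwise.}\end{aligned}$$
3. $\operatorname{finpro}A=\operatorname{Finpro}A=\operatorname{fininj}A=\operatorname{Fininj}A=\operatorname{del}A=\operatorname{des}A=\max_Te(T)$.

The case $d=1$ consists of Ringel's main results and the equality $\operatorname{del}T=e(T)$ of [KKM]. To our knowledge the theorem is new for every $d\ge2$, apart from (3) for Gorenstein algebras. Proposition 4.2 computes $e$ and $h$ explicitly. Finiteness of the finitistic dimensions implies Gorenstein symmetry [AR, Proposition 6.10], so that theorem of [GHJ] also extends to all box algebras.

Now let $B$ be a cyclic Nakayama algebra with $n$ simple modules and $n$-periodic Kupisch series $(\kappa_t)_{t\in\mathbb Z}$, indexed so that $F(t)=t-\kappa_t$ is nondecreasing. The sets $F^j(\mathbb Z)$ stabilise at a set that $F$ permutes. Let $w$ be the number of $F$-orbits on this set.

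Example 2.4 attaches to $B$ a $d$-box algebra $B[d]$ for each $d\le\max_t\kappa_t$. Every cyclic higher Nakayama algebra has this form, and $B[2]=\underline{\operatorname{Aus}}B$ when $B$ is a bound quiver algebra.

**Theorem B.** *Let $A=B[d]$, $\beta=\operatorname{finpro}B$ and $a=\lceil\beta/2\rceil$. Then $\operatorname{gldim}A=\infty$ if and only if $w>d$. Moreover:*

1. *$\operatorname{finpro}A\le d(d+1)a\le d(d+1)(n-1)$. For all $d\ge1$ and $n\ge2$, the last bound is attained by a higher Nakayama algebra of finite global dimension.*
2. *If $w\ge d$, then*
$$\operatorname{finpro}A=\begin{cases}d(d+1)a&\text{if }\beta\text{ is even},\\ d(d+1)a-1&\text{if }\beta\text{ is odd and }w>d,\\ d(d+1)a-d&\text{if }\beta\text{ is odd and }w=d.\end{cases}$$

The criterion for infinite global dimension is included for completeness; compare [X]. For $d=1$, part (1) gives Gustafson's bound $2n-2$ [Gu]. For $d=2$, part (2) determines $\operatorname{finpro}\underline{\operatorname{Aus}}B$ whenever $\operatorname{gldim}B=\infty$. The three values are $3\beta$, $3\beta+2$ and $3\beta+1$.

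**Theorem C.**

1. *For the algebras $k(\Phi,0)$ of Example 2.2, which include all linear higher Nakayama algebras, $h$ is the Coxeter permutation.*
2. *If $k(\Phi,\omega)$ is Auslander–Gorenstein, then $h$ is the Auslander–Reiten permutation.*
3. *Let $A=A_1\otimes\dots\otimes A_p$ over an algebraically closed field, where each $A_i$ is a finite-dimensional box algebra or local algebra. Then the first six invariants in Theorem A(3) equal $\sum_i\operatorname{finpro}A_i$. For simple $A_i$-modules $T_i$,*
$$\operatorname{del}\Big(\bigotimes_i T_i\Big)=\sum_i\operatorname{del}T_i=\operatorname{des}\Big(\bigotimes_i hT_i\Big),$$
*where $h$ is the identity for a local factor.*

The use of adjoint monotone functions and the word "tie" come from [R]. Interval modules for higher Nakayama algebras come from [OT, JK]. The new ingredients are a syzygy formula for arbitrary boxes (Lemma 3.2) and a self-dual relation between their corners (Section 4).

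## 2. Box algebras

Coordinates of $\mathbb Z^d$ are indexed by $\mathbb Z/d$. We write:

- $x\le y$ for the product order;
- $x<y$ if $x\le y$ and $x\ne y$;
- $x\ll y$ if $x_i<y_i$ for every $i$.

Put $\mathbf 1=(1,\dots,1)$, $|x|=\sum x_i$ and $(u,b]=\{x:u\ll x\le b\}$. If $u\ll b$, a *corner* of $(u,b)$ is a point $c$ with $c_i\in\{u_i,b_i\}$ for all $i$.

Let $f_1,\dots,f_d:\mathbb Z\to\mathbb Z$ be nondecreasing and unbounded above and below. Put $g_i(t)=\max\{s:f_i(s)\le t\}$, and define $\Phi,\Gamma:\mathbb Z^d\to\mathbb Z^d$ by
$$(\Phi x)_i=f_i(x_{i-1}),\qquad(\Gamma x)_{i-1}=g_i(x_i).$$
Then $\Phi x\le y\iff x\le\Gamma y$. Set
$$V=\{c:\Phi c\ll c\},\qquad U=\{u:u\ll\Gamma u\}=V-\mathbf 1 .$$
We call $(\Phi,\omega)$ a *datum* if $\omega\in\mathbb Z^d$ is either $0$ or $\gg0$, if $\Phi(x+\omega)=\Phi x+\omega$ for all $x$, and if $V/\mathbb Z\omega$ is finite and nonempty.

**Definition 2.1.** An artin algebra $A$ is a *$d$-box algebra* with datum $(\Phi,\omega)$ if there are projective modules $P_x$ for $x\in\mathbb Z^d$ and maps $p_{yx}:P_x\to P_y$ for $x\le y$, with $p_{xx}=1$ and $p_{y'y}p_{yx}=p_{y'x}$, satisfying the following conditions. Here $(-)^*=\operatorname{Hom}_A(-,A)$.

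- **(B1)** $p_{yx}=0$ unless $\Phi y\ll x$; in particular $P_x=0$ for $x\notin V$. The assignment $x\mapsto P_x$ induces a bijection from $V/\mathbb Z\omega$ to the isomorphism classes of indecomposable projectives.
- **(B2)** $\operatorname{rad}P_y=\sum_{x<y}\operatorname{Im}p_{yx}$, and $P_y$ has length $\#(\Phi y,y]$.
- **(B3)** $\operatorname{rad}P_x^*=\sum_{y>x}\operatorname{Im}p_{yx}^*$, and $P_x^*$ has length $\#\{y:x\in(\Phi y,y]\}$.

We write $S_x=\operatorname{top}P_x$ for $x\in V$.

**Example 2.2 (every datum occurs).** Let $k$ be a field. In the $k$-linear incidence category of $\mathbb Z^d$, the basis morphisms $p_{yx}$ with $\Phi y\not\ll x$ span an ideal. The nonzero objects of the quotient are the points of $V$. Its orbit category under $\mathbb Z\omega$ is a finite-dimensional algebra $k(\Phi,\omega)$.

A basis consists of the orbits of the $p_{yx}$ with $x\in(\Phi y,y]$, and those with $x\neq y$ span the radical. Hence the representable functors satisfy (B1)–(B3).

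**Example 2.3 (Nakayama algebras).** Let $B$ be any connected artin Nakayama algebra. Index its indecomposable projectives by $\{1,\dots,n\}$, or periodically by $\mathbb Z$, so that $P_{t-1}$ is a projective cover of $\operatorname{rad}P_t$. In the first case put $P_t=0$ for all other $t$. Let $\kappa_t$ be the length of $P_t$, and let $\Phi t=t-\kappa_t$.

Composing the maps $P_{t-1}\to P_t$ gives maps $p_{yx}$ with image $\operatorname{rad}^{y-x}P_y$. This proves (B1) and (B2). A nonzero $p_{x+1,x}$ is multiplication by an element of $\operatorname{rad}B\setminus\operatorname{rad}^2B$, so its dual maps onto the radical of the uniserial module $P_x^*$. In the linear case $P_n^*$ is simple. Hence $\operatorname{Im}p^*_{yx}=\operatorname{rad}^{y-x}P_x^*$, which gives (B3).

**Example 2.4 (higher Nakayama algebras).** Let $\ell$ be a Kupisch series, extended periodically in the cyclic case and by zero in the linear case. The algebra $A^{(d)}_\ell$ of [JK] has a basis of morphisms $\lambda\to\mu$ indexed by
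$$\mu_d-\ell_{\mu_d}<\lambda_1\le\mu_1\le\lambda_2\le\dots\le\lambda_d\le\mu_d ,$$
modulo simultaneous translation by $n\mathbf 1$ in the cyclic case. The substitution $x_i=\lambda_i+i-d$ identifies it with $k(\Phi,n\mathbf 1)$ or $k(\Phi,0)$, where
$$\Phi x=(Fx_d,x_1,\dots,x_{d-1})\tag{1}$$
and $Ft=t-\ell_t-d+1$.

For a cyclic Nakayama algebra $B$, define $B[d]=k(\Phi,n\mathbf1)$ using (1) with $Ft=t-\kappa_t$. Thus $A^{(d)}_\ell=B[d]$ when $\kappa=\ell+d-1$.

If $B$ is a non-simple bound quiver Nakayama algebra, linear or cyclic, then (1) with $d=2$ and $Ft=t-\kappa_t$ gives $\underline{\operatorname{Aus}}B$. Indeed, the nonprojective indecomposables are the intervals $(x_1,x_2]$ with $Fx_2<x_1<x_2$. The standard maps $(x_1,x_2]\to(y_1,y_2]$ correspond to $x_1\le y_1<x_2\le y_2$. Those with $x_1\le Fy_2$ span the maps that factor through a projective.

**Duality.** Put $\rho x=-x-\mathbf 1$ and $\Phi'=\rho\Gamma\rho$. Then
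$$\Phi'y\ll x\iff\Phi(-x)\ll-y.$$
After reversing the cyclic order of the indices, $A^{\rm op}$ is therefore a $d$-box algebra with datum $(\Phi',\omega)$ and projectives $P'_x=P^*_{-x}$. We have $\Gamma'=\rho\Phi\rho$, $V'=\rho U$ and $U'=\rho V$. The standard duality $D$ satisfies
$$DS'_{\rho u}\cong S_{u+\mathbf 1}\quad(u\in U),\qquad DS'_{\rho c+\mathbf 1}\cong S_c\quad(c\in V).\tag{2}$$

## 3. Box modules and their syzygies

Fix a $d$-box algebra $A$. For $\Phi b\le u\le b$ define
$$M(u,b)=P_b\Big/\sum_{x\le b,\ u\not\ll x}\operatorname{Im}p_{bx}.$$
In particular $M(\Phi b,b)=P_b$ for $b\in V$.

Filter $P_y$ by
$$\mathcal F_qP_y=\sum_{x\le y,\ |x|\le q}\operatorname{Im}p_{yx},$$
and give $M(u,b)$ the quotient filtration. These filtrations are finite, and the maps $p_{y'y}$ preserve them. By (B2), $\operatorname{rad}\mathcal F_q\subseteq\mathcal F_{q-1}$.

**Lemma 3.1.**

1. *The maps $p_{yx}$ induce identifications*
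$$\operatorname{gr}P_y=\bigoplus_{x\in(\Phi y,y]}S_x,\qquad \operatorname{gr}M(u,b)=\bigoplus_{x\in(u,b]}S_x,$$
*with $S_x$ in degree $|x|$. The map $\operatorname{gr}p_{y'y}$ is the identity on the summands whose index occurs on both sides, and zero on the others.*
2. *If $u\in U$ and $T=S_{u+\mathbf 1}$, then $M(u,u+\mathbf 1)\cong T$ and $M(u,\Gamma u)\cong IT$.*

*Proof.* (1) By (B1) and (B2), the $p_{yx}$ induce a surjection $\bigoplus_{x\in(\Phi y,y]}S_x\to\operatorname{gr}P_y$. It is bijective because the lengths agree. The description of $\operatorname{gr}p_{y'y}$ follows from $p_{y'y}p_{yx}=p_{y'x}$.

The kernel of $P_b\to M(u,b)$ is $\sum_{x\in Z}\operatorname{Im}p_{bx}$, where $Z=(\Phi b,b]\setminus(u,b]$ is a lower subset of $(\Phi b,b]$. Add these images in order of increasing $|x|$. By (B2), each step raises the length by at most one, so the kernel has length at most $\#Z$. Its associated graded module contains $\bigoplus_{x\in Z}S_x$, and hence equals it.

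(2) The first assertion follows from (1). Let $M=M(u,\Gamma u)$, and let $M_x$ be the image of $P_x$ in $M$. Let $E\subseteq M$ be simple, and take $q$ minimal with $E\subseteq\mathcal F_qM$.

The $S_x$ with $|x|=q$ are pairwise nonisomorphic by (B1). So $E+\mathcal F_{q-1}M=M_x+\mathcal F_{q-1}M$ for some $x\in(u,\Gamma u]$ of degree $q$. Taking radicals gives $\operatorname{rad}M_x\subseteq\mathcal F_{q-2}M$.

If $x\ne u+\mathbf 1$, there is $x'<x$ in $(u,\Gamma u]$ of degree $q-1$. Then $M_{x'}\subseteq\mathcal F_{q-2}M$, contrary to (1). Hence $x=u+\mathbf 1$, and $E=\mathcal F_qM$ is the lowest nonzero step of the filtration. Thus $\operatorname{soc}M\cong T$.

So $M$ embeds in $IT=DP^*_{u+\mathbf 1}$. By (B3) and adjunction, both have length $\#(u,\Gamma u]$. ∎

Let $\Phi b\le u\ll b$. For $J\subseteq\mathbb Z/d$, let $c^J$ be the corner with $c^J_i=u_i$ for $i\in J$ and $c^J_i=b_i$ otherwise. The modules $P_{c^J}$ and the maps $p$ form a commutative cube. Let $K$ be its total complex, so that
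$$K_j=\bigoplus_{\#J=j}P_{c^J},\qquad K_0=P_b,\qquad K_d=P_u .$$

**Lemma 3.2.** *There is an exact sequence*
$$0\to M(\Phi u,\Phi b)\to K_d\to\dots\to K_0\to M(u,b)\to0,$$
*whose first map is induced by $p_{u,\Phi b}$. If $\Phi b\ne u$, then $K$ is the beginning of a minimal projective resolution, and*
$$\Omega^{d+1}M(u,b)\cong M(\Phi u,\Phi b).$$

*Proof.* The first map is well defined because $p_{ux}=0$ when $\Phi u\not\ll x$. If a corner $c$ has $c_i=b_i$, then $(\Phi c)_{i+1}=(\Phi b)_{i+1}$, so $p_{c,\Phi b}=0$. Also $K_1$ maps to zero in $M(u,b)$. We therefore have a complex of filtered modules, and it suffices to show that its associated graded complex is exact.

By Lemma 3.1, the graded complex is a direct sum of parts indexed by $x\in V$. Fix $x$ and consider the intervals
$$E_i=\{t\in\mathbb Z:\ x_i\le t,\ f_{i+1}(t)<x_{i+1}\}.$$
The summand indexed by $x$ occurs in $\operatorname{gr}P_c$ exactly when $c_i\in E_i$ for all $i$. The corners with this property form a face of the cube, possibly empty. The $x$-part of $\operatorname{gr}K$ is the total complex of this face, with $S_x$ at every vertex and identity maps. It is exact unless the face is a single vertex $c^J$.

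Suppose the face is $\{c^J\}$, and let $i\in J$. Then $u_i\in E_i$ and $b_i\notin E_i$, so
$$x_{i+1}\le f_{i+1}(b_i)\le u_{i+1}.$$
If $b_{i+1}$ belonged to $E_{i+1}$, then so would $u_{i+1}$, and the face would not be a vertex. Hence $i+1\in J$. Thus $J=\emptyset$ or $J=\mathbb Z/d$.

Using $\Phi b\le u$, we see that the face is $\{b\}$ exactly when $x\in(u,b]$, and that it is $\{u\}$ exactly when $x\in(\Phi u,\Phi b]$. The two end terms cancel precisely these contributions. This proves exactness.

By (B2), the differentials of $K$ have their images in the radical. So does the first map when $\Phi b<u$. This proves minimality. ∎

Put $X_m=\operatorname{Im}\Phi^m$ and $Y_m=\operatorname{Im}\Gamma^m$. These sets decrease with $m$, and each is a product of $d$ subsets of $\mathbb Z$. Up to a rotation of coordinates, $\Phi^m$ is a product of nondecreasing functions $f$, and $\Gamma^m$ is the product of their right adjoints $g$.

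For such a pair we have $fgf=f$ and $gfg=g$, and the image of $g$ consists of the largest elements of the nonempty fibres of $f$. This gives three facts.

- **(G1)** The maps $\Phi^m:Y_m\to X_m$ and $\Gamma^m:X_m\to Y_m$ are mutually inverse. Up to rotation, they are products of increasing bijections.
- **(G2)** $u\in Y_m$ if and only if $\Phi^mu\ll\Phi^m(u+\mathbf 1)$.
- **(G3)** For $u\in Y_m$, we have $\Phi^mu\in X_{m+1}$ if and only if $\Phi^{m+1}\Gamma u=\Phi^mu$.

For (G3), note that $\Gamma u=\Gamma^{m+1}\Phi^mu$.

**Corollary 3.3.** *Let $u\in Y_m$ and $u\ll b\le\Gamma u$. Suppose that $m=0$ or $\Phi^mb\ne\Phi^{m-1}u$. This holds in particular if $\Phi^{m+1}b\ne\Phi^mu$. Then*
$$\Omega^{(d+1)m}M(u,b)\cong M(\Phi^mu,\Phi^mb).$$

*Proof.* For $j<m$ we have $\Phi^{j+1}b\le\Phi^ju\ll\Phi^jb$, by adjunction and (G2). An equality $\Phi^{j+1}b=\Phi^ju$ would persist for all larger $j$, so it is excluded. Apply Lemma 3.2 $m$ times. ∎

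## 4. Ties

**Definition 4.1.** Let $u\in U\cap Y_m$ and $c\in V\cap X_m$. Let $r$ be the number of coordinates in which $\Phi^mu$ and $c$ agree. By (G1), this is also the number in which $u$ and $\Gamma^mc$ agree. We call $(u,c)$ a *tie of type $(m,r)$* if:

- **(T1)** $\Phi^mu$ is a corner of $(\Phi c,c)$, and $\Gamma^mc$ is a corner of $(u,\Gamma u)$;
- **(T2)** if $r=d$, then $u\notin Y_{m+1}$ and $c\notin X_{m+1}$;
- **(T3)** if $r=0$ and $m>0$, then $c\ne\Phi^{m-1}u$, or equivalently $u\ne\Gamma^{m-1}c$.

The definition is self-dual: $(u,c)$ is a tie for $A$ if and only if $(\rho c,\rho u)$ is a tie of the same type for $A^{\rm op}$.

For $u\in U\cap Y_m$ we abbreviate
$$u'=\Phi^mu,\qquad b'=\Phi^m\Gamma u .$$
Then $\Phi b'\le u'\ll b'$, so $b'\in V$. All corners of $(u',b')$ lie in $X_m$. By (G1), the second half of (T1) says that $c$ is a corner of $(u',b')$.

**Proposition 4.2.** *Let $u\in U$. There is a least $m=m(u)\geq 0$ such that*
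$$u\notin Y_{m+1}\quad\text{or}\quad\Phi^mu\in X_{m+1}.\tag{3}$$
*If $u'\in X_{m+1}$, put $c=b'$. Otherwise let $c$ be minimal among the corners of $(u',b')$ that lie in $V$. Then $(u,c)$ is a tie of type $(m,r)$, with $r=0$ in the first case and $r>0$ in the second.*

*Proof.* If $\omega\gg0$, the $i$-th factor of $X_m$ is a union of residue classes modulo $\omega_i$. So the $X_m$ stabilise, and (3) eventually holds.

Suppose that $\omega=0$ and $u\in Y_m$ for all $m$. The points $b_m=\Phi^m(u+\mathbf 1)$ satisfy $\Phi b_m=b_{m+1}\le\Phi^mu\ll b_m$. They form an infinite subset of the finite set $V$, which is impossible. Thus $m$ exists in both cases, and $u\in Y_m$ by minimality.

Suppose $u'\in X_{m+1}$. By (G3), $u'=\Phi b'=\Phi c$, so (T1) holds with $r=0$. If $m>0$, then $\Phi^{m-1}u\notin X_m$ by minimality, whereas $c\in X_m$. This gives (T3).

Suppose $u'\notin X_{m+1}$. Then $u\notin Y_{m+1}$. Let $i$ be an index with $c_i=b'_i$. We have $(\Phi c)_i\le(\Phi b')_i\le u'_i$. If $(\Phi c)_i<u'_i$, lowering $c_i$ to $u'_i$ gives a corner $\tilde c<c$ with $\Phi\tilde c\le\Phi c\ll\tilde c$. This contradicts the minimality of $c$. So $(\Phi c)_i=u'_i$, and (T1) holds.

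If $r=0$, then $u'=\Phi b'\in X_{m+1}$, which is excluded. If $r=d$, then $c=u'\notin X_{m+1}$, so (T2) holds. ∎

**Proposition 4.3.** *Let $(u,c)$ be a tie of type $(m,r)$. Put $T=S_{u+\mathbf 1}$, $S=S_c$ and $z=(d+1)m+r$.*

- *If $r=d$, then $\Omega^zT\cong PS$ and $\Sigma^zS\cong IT$.*
- *If $r<d$, then $\Omega^zIT\cong PS$ and $\Sigma^zPS\cong IT$.*

*In both cases $\operatorname{top}\Omega^zIT\cong S$ and $\operatorname{soc}\Sigma^zPS\cong T$.*

*Proof.* By self-duality of ties and (2), it suffices to prove the statements about $\Omega$.

*Case $r=d$.* Here $c=u'\notin X_{m+1}$. Let $b$ be $u+\mathbf 1$ or $\Gamma u$. Then $\Phi^{m+1}b\ne u'$. By Corollary 3.3 and Lemma 3.2, the $z$-th term of the minimal projective resolution of $M(u,b)$ is $P_c$, and
$$\Omega^{z+1}M(u,b)\cong M(\Phi^{m+1}u,\Phi^{m+1}b).$$
For $b=\Gamma u$ this gives $\operatorname{top}\Omega^zIT\cong S$. For $b=u+\mathbf 1$ the displayed module vanishes by (G2), since $u\notin Y_{m+1}$. So $\Omega^zT\cong P_c$.

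*Case $r=0$.* Here $c=b'$ and $u'=\Phi c$. By (T3) and Corollary 3.3,
$$\Omega^zIT\cong M(\Phi c,c)=P_c.$$

*Case $0<r<d$.* Write $c=c^J$ as a corner of $(u',b')$, so $\#J=r$. By (T1),
$$f_i(c_{i-1})=u'_i\qquad\text{for all }i\notin J.\tag{4}$$

Choose $i\in J$ with $i-1\notin J$. Since $c\in V$, we get $(\Phi b')_i=f_i(c_{i-1})<c_i=u'_i$. Thus $\Phi b'\ne u'$. Hence $\Omega^{(d+1)m}IT\cong M(u',b')$, and the complex $K$ of $(u',b')$ begins a minimal resolution of this module.

Next choose $i\notin J$ with $i-1\in J$. By (4), $(\Phi u')_i=u'_i\ge(\Phi b')_i$. So $M(\Phi u',\Phi b')=0$, and $K$ is the whole resolution.

Finally suppose that $c^{J'}\in V$ and $i\in J'\setminus J$. Then
$$f_i(c^{J'}_{i-1})<u'_i=f_i(c_{i-1}).$$
So $c^{J'}_{i-1}<c_{i-1}$, which means $i-1\in J'\setminus J$. Going round the cycle gives $J=\emptyset$, a contradiction. Hence $P_{c^{J'}}\ne0$ only if $J'\subseteq J$. Therefore $K_r=P_c$ and $K_j=0$ for $j>r$, so $\Omega^zIT\cong P_c$. ∎

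## 5. Proof of Theorem A

We use two facts valid for every artin algebra, together with their duals.

- If $\operatorname{id}N=z<\infty$ and $\operatorname{Ext}^z(M,N)\ne0$, then $z\le\operatorname{del}M$. Here $N$ need not be finitely generated, so $\operatorname{Fininj}A\le\operatorname{del}A$. This is due to Gélinas; see [R, 2.2]. It is also used in [KKM] for the case $d=1$.
- If $M\subseteq L$, then $\operatorname{del}M\le\operatorname{pd}L$ [R, 2.3].

Call a pair $(T,S)$ of simple modules *$z$-linked* if there are modules $L\supseteq T$ and $N\twoheadrightarrow S$ with $\Omega^zL\cong PS$ and $\Sigma^zN\cong IT$.

**Lemma 5.1.** *If $(T,S)$ is $z$-linked, then*
$$\operatorname{del}T=\min_{T\subseteq L'}\operatorname{pd}L'=z=\min_{N'\twoheadrightarrow S}\operatorname{id}N'=\operatorname{des}S .$$
*If there is a permutation $h$ such that every pair $(T,hT)$ is linked, then the first six invariants in Theorem A(3) coincide.*

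*Proof.* The minimal injective coresolution of $N$ ends with $IT$ in degree $z$. So $\operatorname{id}N=z$ and $\operatorname{Ext}^z(T,N)\ne0$. Hence
$$z\le\operatorname{del}T\le\min_{T\subseteq L'}\operatorname{pd}L'\le\operatorname{pd}L=z.$$
The equalities for $S$ are dual.

Under the last hypothesis, each $\operatorname{del}T$ is a finite projective dimension and each $\operatorname{des}S$ is a finite injective dimension. Therefore
$$\operatorname{Fininj}A\le\operatorname{del}A\le\operatorname{finpro}A\le\operatorname{Finpro}A\le\operatorname{des}A\le\operatorname{fininj}A\le\operatorname{Fininj}A.\qquad∎$$

Now let $T$ be a simple $A$-module, and write $T=S_{u+\mathbf 1}$ with $u\in U$. Take the tie $(u,c)$ of Proposition 4.2, and put $S=S_c$ and $z=(d+1)m+r$.

By Proposition 4.3, $(T,S)$ is $z$-linked, with $(L,N)=(T,S)$ if $r=d$ and $(L,N)=(IT,PS)$ otherwise. The minima in Lemma 5.1 are thus attained at $T$ or $IT$, and at $S$ or $PS$. Hence
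$$\operatorname{del}T=e(T)=(d+1)m+r=e^*(S)=\operatorname{des}S.\tag{5}$$

Proposition 4.3 now gives $hT\cong S$ and $\operatorname{soc}\Sigma^{e^*(S)}PS\cong T$. So $h$ is an injective map from the finite set of isomorphism classes of simple modules to itself. It is therefore a permutation, with the stated inverse. In particular every simple module occurs as $S$.

This proves (1). It also proves (2), since $r=d$ exactly when $z\equiv-1\pmod{d+1}$. Part (3) follows from Lemma 5.1. ∎

## 6. Proof of Theorem B

**Notation.** Let $G$ be the right adjoint of $F$. For the datum (1),
$$\Gamma x=(x_2,\dots,x_d,Gx_1),\qquad U=\{u:u_1<\dots<u_d<Gu_1\}.$$

By [R, 3.10 and A.1], $a=\lceil\beta/2\rceil$ is the least integer with $F^a\mathbb Z=F^{a+1}\mathbb Z$. These sets are nonempty unions of residue classes modulo $n$, so $a\le n-1$. Since $F^j$ maps $G^j\mathbb Z$ bijectively onto $F^j\mathbb Z$ and commutes with translation by $n$, the sets $G^j\mathbb Z$ also stabilise exactly at $j=a$.

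Enumerate $X=F^a\mathbb Z=\{\xi_j\}$ and $Y=G^a\mathbb Z=\{\eta_j\}$ increasingly, with $\xi_j=F^a\eta_j$. The map $F$ is surjective on the finite set $X/n\mathbb Z$, so it is an increasing bijection of $X$. Also $Ft<t$. Therefore
$$F\xi_j=\xi_{j-w},\qquad G\eta_j=G^{a+1}F^{a+1}\eta_{j+w}=\eta_{j+w}.$$
Adjunction also gives
$$F^at=\xi_j\ \text{ if }\eta_{j-1}<t\le\eta_j,\qquad G^at=\eta_j\ \text{ if }\xi_j\le t<\xi_{j+1}.\tag{6}$$

Put $s=da$. Since $\Phi^d=F\times\dots\times F$, we have $X_m=X^d$ and $Y_m=Y^d$ for all $m\ge s$.

**Global dimension.** Suppose the simple module $M(u,u+\mathbf 1)$ has infinite projective dimension. By Lemma 3.2, the points $x=\Phi^su$ and $y=\Phi^s(u+\mathbf 1)$ satisfy $\Phi y<x\ll y$. Thus
$$Fy_d\le x_1<y_1\le x_2<\dots\le x_d<y_d$$
is a chain in $X$ in which at least one weak inequality is strict. Hence $w>d$.

Conversely, let $w>d$. Then $x=(\xi_1,\dots,\xi_d)$ and $y=(\xi_2,\dots,\xi_{d+1})$ satisfy $\Phi y<x\ll y$. These relations persist under $\Phi$, because $F$ is strictly increasing on $X$. So $\operatorname{pd}M(x,y)=\infty$.

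**The upper bound.** In Proposition 4.2 we always have $m(u)\le s$, and $r=0$ if $m(u)=s$. By (5) and Theorem A,
$$\operatorname{finpro}A\le(d+1)s=d(d+1)a.$$

**The exact value.** Let $w\ge d$. We may assume $a\ge1$. Then
$$\Phi^{s-1}u=(F^au_2,\dots,F^au_d,F^{a-1}u_1),\qquad Y_{s-1}=G^{a-1}\mathbb Z\times Y^{d-1}.$$

Once (3) holds, it holds for all larger $m$. So $m(u)=s$ if and only if $u\in Y^d$ and $F^{a-1}u_1\notin X$. Since $w\ge d$, every $\eta_j$ is the first coordinate of the point $(\eta_j,\dots,\eta_{j+d-1})\in U$. Therefore
$$\operatorname{finpro}A=d(d+1)a\iff F^{a-1}Y\not\subseteq X.\tag{7}$$
The right side does not depend on $d$. Applying the same argument to the $1$-box algebra $B$ shows that it is equivalent to $\beta=2a$. This settles the even case.

Let $\beta$ be odd. Then $F^{a-1}Y\subseteq X$, so $F^{a-1}\eta_j=\xi_{j+w}$, and $m(u)\le s-1$ for all $u$.

The set $G^{a-1}\mathbb Z\setminus Y$ is nonempty. Let $t$ be any element of it, and shift the enumerations so that $\eta_0<t<\eta_1$. Put $v=F^{a-1}t$. The map $F^{a-1}$ is strictly increasing on $G^{a-1}\mathbb Z$, so (6) gives
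$$\xi_w<v<\xi_{w+1},\qquad Fv=\xi_1,\qquad Gt=G^av=\eta_w .$$

The points $u\in U$ with $m(u)=s-1$ and $r>0$ are those with $u\in Y_{s-1}\setminus Y_s$ and $\Phi^{s-1}u\notin X_s$. They are therefore exactly the points
$$u=(t,\eta_{j_2},\dots,\eta_{j_d}),\qquad1\le j_2<\dots<j_d\le w-1,$$
with $t$ as above. For such a point, $u'=(\xi_{j_2},\dots,\xi_{j_d},v)$. Every other point of $U$ gives $e(T)\le(d+1)(s-1)$.

If $w>d$, take $j_i=i$. Then $u'\in V$, so $r=d$. Hence $\operatorname{finpro}A=(d+1)s-1$.

If $w=d$, then necessarily $j_i=i-1$. So
$$u'=(\xi_1,\dots,\xi_{d-1},v),\qquad b'=(\xi_2,\dots,\xi_{d+1}).$$
Every corner $c$ has $Fc_d=\xi_1$. Thus $c\in V$ forces $c_i=\xi_{i+1}$ for $1\le i<d$, while $c_d=v$ is allowed. So $r=1$, and $\operatorname{finpro}A=(d+1)s-d$.

**Sharpness.** Let $n\ge2$. Put $\kappa_t=dn$ if $n\mid t$, and $\kappa_t=dn+1$ otherwise. Then $\ell=\kappa-d+1\ge2$ is a cyclic Kupisch series.

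Modulo $n$, the map $F$ fixes $0$ and sends every other $t$ to $t-1$. Hence
$$a=n-1,\qquad X=n\mathbb Z,\qquad Y=n\mathbb Z-1,\qquad w=d,$$
and $F^{a-1}(n-1)\equiv1\pmod n$. The global dimension is finite because $w=d$. By (7) it equals $d(d+1)(n-1)$. ∎

**Example.** Take $d=n=2$, with $\kappa_0=6$ and $\kappa_1=5$. Then $\beta=1$, $w=3$, and $A$ has nine simple modules. Proposition 4.2 gives the following ties, up to translation by $(2,2)$.

| $u$ | $(m,r)$ | $c$ | $e(S_{u+\mathbf 1})$ |
|---|---|---|---|
| $(0,j)$, $1\le j\le5$ | $(0,0)$ | $(j,6)$ | $0$ |
| $(1,j)$, $j=3,5$ | $(0,2)$ | $(1,j)$ | $2$ |
| $(1,2)$ | $(1,1)$ | $(0,1)$ | $4$ |
| $(1,4)$ | $(1,2)$ | $(-2,1)$ | $5$ |

So $\operatorname{finpro}A=5$. In the last row, $\Omega^6IT\cong M((-4,-2),(-2,0))\ne0$. Hence $\operatorname{pd}IT=\infty$, and $A$ is not Gorenstein.

## 7. Proof of Theorem C

(1) List the finite set $V$ in any order in which $y$ precedes $x$ whenever $y>x$. Let $W$ be the Cartan matrix, whose columns are the dimension vectors of the $P_x$. It is lower unitriangular. Following [KMT, KKM], the *Coxeter permutation* is given by the unique permutation matrix $\Pi$ such that
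$$-W^{\mathsf T}W^{-1}=R\,\Pi\,R'$$
with $R,R'$ invertible and upper triangular. It sends $x$ to the row of the nonzero entry in column $x$ of $\Pi$.

For $x=u+\mathbf 1\in V$, let $(u,c)$ be the tie of Proposition 4.2. Let $L_x=M(u,b)$, where $b=u+\mathbf 1$ if $r=d$ and $b=\Gamma u$ otherwise. The module $L_x$ has $S_x$ as a composition factor once, and its other factors $S_y$ have $y>x$. So the dimension vectors of the $L_x$ form an upper unitriangular matrix $R_1$.

The minimal projective resolution of $L_x$ ends in $P_c$. We claim that all its other indecomposable summands $P_y$ have $y>c$. In degrees at least $(d+1)m$, this follows from the proof of Proposition 4.3. In lower degrees, $y$ is a corner of $(\Phi^ju,\Phi^jb)$ for some $j<m$, and
$$y\ge\Phi^ju\ge\Phi^{m-1}u>\Phi^mb\ge c .$$

Taking alternating sums gives $R_1=WR_2\Pi_h$. Here $\Pi_h$ is the matrix of $h$, and $R_2$ is upper triangular with diagonal entries $\pm1$. Therefore
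$$-W^{\mathsf T}W^{-1}=(-W^{\mathsf T}R_2)\,\Pi_h\,R_1^{-1},$$
so $\Pi=\Pi_h$.

(2) For a simple module $T$ over an Auslander–Gorenstein algebra, $\operatorname{pd}IT=\operatorname{grade}T<\infty$ [KMT, Theorem 3.3]. Also $\operatorname{grade}T\le\operatorname{del}T$ [R, D.1]. Theorem A then gives $e(T)=\operatorname{pd}IT$. So $P(hT)$ is the last term of the minimal projective resolution of $IT$. This is the definition of the Auslander–Reiten permutation.

(3) For a local algebra $\Lambda$, the simple module is $0$-linked to itself, using $L=\Lambda$ and $N=D\Lambda$.

Over an algebraically closed field, the simple $A$-modules are the modules $\bigotimes T_i$. Tensor products of minimal projective resolutions are minimal, and likewise for injective coresolutions. So if $(T_i,hT_i)$ is $z_i$-linked by $(L_i,N_i)$, then $(\bigotimes T_i,\bigotimes hT_i)$ is $(\sum z_i)$-linked by $(\bigotimes L_i,\bigotimes N_i)$. Lemma 5.1 gives all the assertions. ∎
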